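# Catalytic Branching Networks with Continuous Coefficients: Arbitrary Graphs and Singular Starting Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the martingale problem for a catalytic branching network with continuous coefficients and strictly inward drift is well posed on its natural state space, for every directed graph. Bass and Perkins proved this when each type has at most one catalyst, and Kliem when the coefficients are Hölder continuous. We also treat the starting points excluded in those works, where a type is absent together with all of its catalysts. If there is one such type, uniqueness still holds. If there are two or more it can fail, and we find the exact Hölder exponents of the drift that restore it. For example, the hypercycle of length $d$ with continuous branching rates is well posed on the whole closed orthant if its drift is Hölder of order $1/3$ for $d=2,3$, of order $1/2$ for $d=4$, and Lipschitz for $d\ge5$. None of these exponents can be lowered.

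## 1. Introduction

This paper concerns uniqueness in law for diffusions in $\mathbb R^d_+$ in which each coordinate branches at a rate governed by the masses of other coordinates, its catalysts. A basic example is the hypercycle

$$dX^j_t=b_j(X_t)\,dt+\sqrt{2\gamma_j(X_t)X^{j+1}_tX^j_t}\,dB^j_t,\qquad j=1,\dots,d,\tag{1.1}$$

where $X^{d+1}=X^1$ and the $B^j$ are independent Brownian motions.

Without catalysts, uniqueness for continuous coefficients is due to Athreya, Barlow, Bass and Perkins [ABBP]. Dawson and Perkins [DP] treated Hölder coefficients on networks in which each type has at most one catalyst. Bass and Perkins [BP] weakened Hölder continuity to continuity on the same networks. Kliem [K] allowed several catalysts but kept Hölder continuity, and suggested extending [BP] to her networks. More recently, Xiong and Xu [XX] proved pathwise uniqueness for (1.1) with $C^2$ coefficients, structural conditions on the drift, and an interior starting point.

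These results on catalytic networks exclude starting points at which some type and all of its catalysts vanish. The question of starting from such a point is raised in [BP] for the corner of the quadrant. The same case is left as a possible exception in Theorem 2.2 of [DGHSS]. We remove the restriction on the graph in [BP], and then determine what happens at the excluded points.

Let $V=\{1,\dots,d\}$. A *network* is a choice of a non-empty set $C_j\subset\{0\}\cup V$ for each $j\in V$. An element $i\in C_j\cap V$ is a catalyst of $j$, so $(i,j)$ is an edge of a directed graph on $V$. The graph is arbitrary and may have loops. The index $0$ stands for branching that needs no catalyst, and we always set $x_0\equiv1$. Define

$$g_j(x)=\sum_{i\in C_j}\gamma_{ij}(x)x_i,\qquad \mathcal Af(x)=\sum_{j\in V}\big[x_jg_j(x)f_{jj}(x)+b_j(x)f_j(x)\big].\tag{1.2}$$

Subscripts on test functions denote partial derivatives. The operators of [BP] are those in which every $C_j$ is a singleton other than $\{j\}$. Our assumptions on the coefficients are the ones made there.

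**Hypothesis 1.1.** The functions $\gamma_{ij}:\mathbb R^d_+\to(0,\infty)$ and $b_j:\mathbb R^d_+\to\mathbb R$ are continuous, $|b_j(x)|\le c(1+|x|)$, and $b_j>0$ on $\{x_j=0\}$.

**Definition 1.2.** Let $X$ be the coordinate process on $C(\mathbb R_+,\mathbb R^d_+)$ and $(\mathcal F_t)$ its right-continuous filtration. A law $\mathbb P$ solves $MP(\mathcal A,\nu)$ if $X_0$ has law $\nu$ and $f(X_t)-f(X_0)-\int_0^t\mathcal Af(X_s)\,ds$ is a local martingale for each $f\in C_b^2(\mathbb R^d_+)$.

The order to which the $j$th diffusion coefficient vanishes at $z$ is

$$m_j(z)=1_{(z_j=0)}+1_{(g_j(z)=0)}\in\{0,1,2\}.$$

It depends only on $z$ and the network. Put

$$D(z)=\{j:m_j(z)=2\},\qquad S=\{z:D(z)=\emptyset\}.$$

The set $S$ is the state space used in [DP], [BP] and [K].

**Definition 1.3.** A point $z$ is *admissible* if there is a constant $c$ such that, for all $i,j\in D(z)$ and all $x,y$ in a neighborhood of $z$,

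$$\Big|\frac{b_i(x)}{b_j(x)}-\frac{b_i(y)}{b_j(y)}\Big|\le c\sum_{k\in V}|x_k-y_k|^{1/(1+m_k(z))}.\tag{1.3}$$

The ratios are defined near $z$ because $b_j(z)>0$ for $j\in D(z)$. The condition does not involve the $\gamma_{ij}$, and it holds trivially when $|D(z)|\le1$.

**Theorem 1.4.** *Consider any network and assume Hypothesis 1.1. For every probability $\nu$ on $\mathbb R^d_+$, $MP(\mathcal A,\nu)$ has a solution. The solution is unique if $\nu$-almost every point is admissible. In particular it is unique*

*(a) for every $\nu$ carried by $\{z:|D(z)|\le1\}$, and so for every $\nu$ on $S$;*

*(b) for every $\nu$ on $\mathbb R^d_+$, if $b$ is locally Lipschitz.*

Part (a) contains Theorem 1.4 of [BP]. The next result shows that, for each network, no point can be added to the set in (a), and none of the exponents $1,\frac12,\frac13$ in (1.3) can be lowered.

**Theorem 1.5.** *Fix a network and a point $z$ with $|D(z)|\ge2$, labelled so that $1,2\in D(z)$. Let $k\in V$ and $0<\alpha<1/(1+m_k(z))$. There are coefficients satisfying Hypothesis 1.1 such that $b_j\equiv1$ for $j\ne2$, $b_2$ is bounded and Hölder of order $\alpha$, and $MP(\mathcal A,\delta_z)$ has two mutually singular solutions.*

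*If $k\notin D(z)$, then $b_2$ depends only on $x_k$. If $k\in D(z)$, then $b_2$ depends only on $(x_1,x_2)$, and the $\gamma_{ij}$ may be any prescribed positive continuous functions.*

**Corollary 1.6.** *Let $|D(z)|\ge2$ and $0<\alpha\le1$. Uniqueness from $z$ holds for all coefficients satisfying Hypothesis 1.1 with $b$ locally Hölder of order $\alpha$ if and only if $\alpha\ge1/(1+\min_km_k(z))$.*

For (1.1) we have $D(z)=\{j:z_j=z_{j+1}=0\}$. If $d=2$ or $3$, only the origin has $|D(z)|\ge2$, and there every $m_k$ equals $2$. If $d=4$ there are also the points with exactly three zero coordinates, where $\min_km_k=1$. If $d\ge5$, the point $(0,0,0,1,\dots,1)$ has $|D|=2$ and $m_4=0$. This gives the exponents in the abstract.

The strict inequality on the drift in Hypothesis 1.1 is kept throughout. For Hölder coefficients, [DP] and [K] can relax it for types that are neither catalysts nor reactants, and we do not recover that case. For continuous coefficients it cannot be relaxed even when $d=1$; see [ABBP].

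The proof on $S$ follows the $L^2$ perturbation scheme of Stroock and Varadhan [SV], with weighted measures as in [ABBP] and [BP]. The frozen operator is essentially that of [K]. The three main steps are carried out differently from [BP].

First, the $L^2$ estimate is obtained in [BP] from Cotlar's lemma and bounds on transition densities. We use a partial Fourier transform, a classical device for operators of Grushin type. After the transform the catalysts decouple, whatever the graph.

Second, one must know in advance that the resolvent of a solution is bounded on $L^2$. We adapt the familiar method of smoothing by convolution, using dilations in the degenerate coordinates.

Third, we pass from absolutely continuous initial laws to point masses by rescaling and applying a Krylov–Safonov estimate in the interior. The same argument serves inside and outside $S$. Related scaling arguments at a singular point were used by Bass and Pardoux [BPa] and, together with a coupling, by Costantini and Kurtz [CK].

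The exponent $1/3$ comes from a competition between a Peano-type drift and noise of size $t^{3/2}$. Chaudru de Raynal [C] identified this competition for hypoelliptic equations, and thresholds that depend on the variable appear in [CM]. Our example for $k\in D(z)$ adapts that idea. The example for $k\notin D(z)$ also uses an effect known from homogenization: a drift and a diffusion coefficient that oscillate together produce a net drift.

Throughout, $c$ denotes a positive constant whose value may change from line to line.

## 2. Structure of the proof

Localization changes the state space, so we work with a slightly larger class of operators. Let $V$ be the disjoint union of $I$ and $J$, and let $E=\{x\in\mathbb R^d:x_i\ge0\text{ for }i\in I\}$, with interior $E^\circ$. Take non-empty sets $C_j\subset\{0\}\cup I$ and define $g_j$ as in (1.2). A *network operator on $E$* is

$$\mathcal Af=\sum_{j\in V}(a_jf_{jj}+b_jf_j),\qquad a_j=x_jg_j\ \ (j\in I),\qquad a_j=g_j\ \ (j\in J).$$

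We require that the $\gamma_{ij}>0$ and $b_j$ be continuous on $E$, that $b$ have linear growth, that $b_i>0$ on $\{x_i=0\}$ for $i\in I$, and that $\gamma_{ij}$ be bounded for $j\in J$. Set $m_j(z)=1_{(j\in I,\,z_j=0)}+1_{(g_j(z)=0)}$. The sets $D(z)$ and $S$, admissibility, and the martingale problem are defined as before. The setting of Section 1 is $J=\emptyset$.

**Lemma 2.1.** *Let $\mathcal A$ be a network operator and $\nu$ a probability on $E$.*

*(a) $MP(\mathcal A,\nu)$ has a solution.*

*(b) Under any solution, almost surely there are no $t>0$ and $j\in I$ with $X^j_t=0$ and $b_j(X_t)>g_j(X_t)$. In particular $X_t\in S$ for all $t>0$.*

*(c) For any solution there is a Borel function $p$ such that $X_t$ has Lebesgue density $p(t,\cdot)$ for almost every $t$.*

For the local problem, suppose that $C_i=\{0\}$ for all $i\in I$, and write $\gamma_i$ for $\gamma_{0i}$. The operator is then

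$$\tilde{\mathcal A}f=\sum_{i\in I}\gamma_i(x)x_if_{ii}+\sum_{j\in J}\sum_{i\in C_j}\gamma_{ij}(x)x_if_{jj}+\sum_{k\in V}b_k(x)f_k.\tag{2.1}$$

Let $\mathcal A^0$ have the same form, with constant coefficients $\gamma_i^0>0$, $\gamma^0_{ij}>0$ and $b_k^0$, where $b^0_i>0$ for $i\in I$. Let $\varepsilon_0$ be the largest of the uniform distances between corresponding coefficients of $\tilde{\mathcal A}$ and $\mathcal A^0$.

**Theorem 2.2.** *There is an $\varepsilon_1>0$, depending only on $\mathcal A^0$, such that if $\varepsilon_0\le\varepsilon_1$, then $MP(\tilde{\mathcal A},\nu)$ has exactly one solution for every probability $\nu$ on $E$.*

Put $\beta_i=b_i^0/\gamma_i^0$ for $i\in I$ and $\mu(dx)=\prod_{i\in I}x_i^{\beta_i-1}\,dx$. Write $\|\cdot\|_2$ for the norm of $L^2=L^2(E,\mu)$. Let $\mathcal D_0$ consist of the restrictions to $E$ of Schwartz functions on $\mathbb R^d$. Define

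$$\mathcal Nu=\sum_{i\in I}|x_iu_{ii}|+\sum_{j\in J}\sum_{i\in C_j}|x_iu_{jj}|+\sum_{k\in V}|u_k|,$$

so that $|(\tilde{\mathcal A}-\mathcal A^0)u|\le\varepsilon_0\,\mathcal Nu$. The proofs of Theorems 2.2 and 1.4 rest on three propositions.

**Proposition 2.3.** *There is a $K$, depending only on $\mathcal A^0$, such that for $\lambda\ge1$ and $u\in\mathcal D_0$,*

$$\lambda\|u\|_2\le\|(\lambda-\mathcal A^0)u\|_2,\qquad\|\mathcal Nu\|_2\le K\|(\lambda-\mathcal A^0)u\|_2.\tag{2.2}$$

*Moreover, $(\lambda-\mathcal A^0)\mathcal D_0$ is dense in $L^2$.*

Given a solution of $MP(\tilde{\mathcal A},\nu)$, define a finite measure by $S_\lambda f=\mathbb E\int_0^\infty e^{-\lambda t}f(X_t)\,dt$. If $u\in C_b^2(E)$ and $\tilde{\mathcal A}u$ is bounded, the martingale property gives

$$S_\lambda\big((\lambda-\tilde{\mathcal A})u\big)=\int u\,d\nu.\tag{2.3}$$

We write $\|S_\lambda\|$ for the norm of $S_\lambda$ as a linear functional on $L^2$.

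**Proposition 2.4.** *There is an $\varepsilon_1\in(0,1/(4K)]$, depending only on $\mathcal A^0$, with the following property. Suppose $\varepsilon_0\le\varepsilon_1$ and $d\nu=\rho\,d\mu$, where $\rho$ is bounded and has compact support in $E^\circ$. Then every solution of $MP(\tilde{\mathcal A},\nu)$ satisfies $\|S_\lambda\|\le2\|\rho\|_2/\lambda$ for $\lambda\ge1$.*

**Proposition 2.5.** *Let $\mathcal A$ be a network operator such that $MP(\mathcal A,\nu)$ has a unique solution for every absolutely continuous $\nu$. Then $MP(\mathcal A,\delta_z)$ has a unique solution for every admissible $z$.*

**Proof of Theorem 2.2.** Existence is Lemma 2.1(a). Take $\varepsilon_1$ and $\nu$ as in Proposition 2.4. Let $\mathbb P^1,\mathbb P^2$ be two solutions and set $\Delta=S^1_\lambda-S^2_\lambda$, so that $\|\Delta\|<\infty$. For $u\in\mathcal D_0$, (2.3) and (2.2) give

$$|\Delta((\lambda-\mathcal A^0)u)|=|\Delta((\tilde{\mathcal A}-\mathcal A^0)u)|\le\tfrac14\|\Delta\|\,\|(\lambda-\mathcal A^0)u\|_2.$$

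By density, $\Delta=0$ for all $\lambda\ge1$. Uniqueness of Laplace transforms and continuity of paths show that the one-dimensional distributions agree.

This conclusion extends to every absolutely continuous $\nu$. Indeed, split $E^\circ$ into countably many Borel sets, relatively compact in $E^\circ$, on which the density is bounded, and condition on the set containing $X_0$.

Now let $\mathbb P^1,\mathbb P^2$ be solutions with the same absolutely continuous initial law. Let $\mathcal T$ be the set of times at which $X_t$ has a density under both. Suppose their $n$-dimensional distributions agree at times in $\mathcal T$. Take $t_1<\dots<t_n$ in $\mathcal T$ and an event $A\in\sigma(X_{t_1},\dots,X_{t_n})$ of positive probability. The two conditional laws of $X_{t_n+\cdot}$ given $A$ are solutions with the same absolutely continuous initial law, so they have the same one-dimensional distributions. Hence the $(n+1)$-dimensional distributions agree. As $\mathcal T$ is dense by Lemma 2.1(c), $\mathbb P^1=\mathbb P^2$.

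For (2.1) we have $D(z)=\emptyset$ at every point. Proposition 2.5 therefore gives uniqueness from every point, and conditioning on $X_0$ gives it for every $\nu$. ∎

**Proof of Theorem 1.4.** Existence is again Lemma 2.1(a). Fix $z\in S$, and let $I=\{i:z_i=0\}$ and $J=V\setminus I$. Near $z$ the operator (1.2) has the form (2.1), with the following data.

- If $i\in I$, then $g_i(z)>0$ because $z\in S$. Take $g_i$ as the coefficient $\gamma_i$.
- If $j\in J$ and $g_j(z)>0$, replace $C_j$ by $\{0\}$, with coefficient $x_jg_j(x)$.
- If $j\in J$ and $g_j(z)=0$, then $C_j\subset I$. Keep $C_j$, with coefficients $x_j\gamma_{ij}(x)$.

These coefficients, and the $b_i$ for $i\in I$, are positive at $z$. Freeze all coefficients at $z$ to get $\mathcal A^0$. Compose them with the nearest point projection of $E$ onto $\overline{B(z,r)}\cap E$ to get $\tilde{\mathcal A}$. For small $r$, Theorem 2.2 applies, and $\tilde{\mathcal A}=\mathcal A$ on $B(z,r)\cap E=B(z,r)\cap\mathbb R^d_+$.

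Thus, near each point of the relatively open set $S$, $\mathcal A$ coincides with an operator whose martingale problem is well posed. Solutions started in $S$ never leave $S$, by Lemma 2.1(b). By the localization principle ([SV, Section 6.6], [EK, Theorems 4.6.1 and 4.6.2]), these two facts imply uniqueness for every initial law on $S$.

In particular, uniqueness holds for absolutely continuous initial laws. A second application of Proposition 2.5 gives uniqueness from every admissible point. Conditioning on $X_0$ completes the proof. ∎

Lemma 2.1 is proved in Section 3, and Propositions 2.3–2.5 in Sections 4–6. Section 7 contains the proof of Theorem 1.5, and Section 8 specializes the results to $d=2$.

## 3. Basic properties of solutions

On an extension of the probability space, any solution can be written as

$$X^k_t=X^k_0+M^k_t+\int_0^tb_k(X_s)\,ds,\qquad M^k_t=\int_0^t\sqrt{2a_k(X_s)}\,dB^k_s,\tag{3.1}$$

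where $B$ is a $d$-dimensional Brownian motion. We need two known estimates for non-degenerate Itô processes.

**Theorem 3.1 (Krylov; Krylov and Safonov).** *Let $W$ be a continuous process started in $B(0,1)\subset\mathbb R^d$, and let $T$ be the minimum of $2$ and its exit time from $B(0,1)$. Suppose $dW_t=\sigma_t\,dB_t+\hat b_t\,dt$ up to time $T$. Assume the coefficients are progressively measurable, $|\hat b_t|\le L$, and $\sigma_t$ is symmetric with eigenvalues in $[L^{-1},L]$.*

*(a) If $G\subset\mathbb R^{d+1}$ is a Borel set of measure zero, then $\mathbb E\int_0^T1_G(t,W_t)\,dt=0$.*

*(b) If $|W_0|<1/2$ and $G$ is a Borel subset of $(1,2)\times B(0,1)$ with at least half its measure, then $\mathbb E\int_0^T1_G(t,W_t)\,dt\ge c(d,L)>0$.*

Part (a) follows from Krylov's inequality [Kr1, Section 2.2]. Part (b) is the bounded drift case of [Kr2, Theorem 3.5]. To match the statements there, condition on the initial $\sigma$-field, continue $W$ as a Brownian motion after $T$, and add an independent coordinate if $d=1$.

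**Proof of Lemma 2.1.** (a) By taking countable mixtures, we may assume $\nu$ has compact support. Extend $a$ and $b$ to $\mathbb R^d$ by composing with the projection onto $E$. The coefficients are continuous, so (3.1) has a weak solution up to an explosion time [IW, Theorem IV.2.3].

For $i\in I$, on any interval where $X^i<0$ its noise vanishes and its drift is positive. Hence $X^i$ cannot become negative. The function $\Phi=1+\sum_Ix_i+\sum_J(1+x_j^2)^{1/2}$ satisfies $\mathcal A\Phi\le c\Phi$ on $E$, so there is no explosion.

(b) Fix $j\in I$ and let $L^y_t$ be the local time of $X^j$, right continuous in $y$. By the occupation formula,

$$\int_0^\infty y^{-1}L^y_t\,dy\le2\int_0^tg_j(X_s)\,ds<\infty,$$

so $L^0_t=0$. Also $L^{0-}_t=0$, and $L^0_t-L^{0-}_t=2\int_0^t1_{(X^j_s=0)}b_j(X_s)\,ds$ by [RY, Theorem VI.1.7]. Since $b_j>0$ on $\{x_j=0\}$,

$$\int_0^\infty1_{(X^j_s=0)}\,ds=0\quad\text{a.s.}\tag{3.2}$$

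Fix a rational $r>0$. On $\{X^j_r>0\}$, let $\zeta$ be the first time from $r$ on at which $X^j=0$ or $b_j(X)\le g_j(X)$. On $[r,\zeta)$ the drift of $\log X^j$ is $(b_j-g_j)(X)/X^j\ge0$. Its martingale part is a time-changed Brownian motion, which cannot tend to $-\infty$. So almost surely $X^j_\zeta>0$ if $\zeta<\infty$.

Suppose that $X^j_t=0$ and $b_j(X_t)>g_j(X_t)$ for some $t>0$. By (3.2) and continuity, there is a rational $r<t$ such that $X^j_r>0$ and $b_j(X)>g_j(X)$ on $[r,t]$. For this $r$ we would have $X^j_\zeta=0$, an event of probability zero.

(c) Let $G\subset(0,\infty)\times E$ be a Borel null set. Take a rational $r\ge0$ and a ball with rational center and radius whose closure lies in $E^\circ$. By Theorem 3.1(a), $(t,X_t)$ spends no time in $G$ between time $r$ and the next exit from the ball. These countably many intervals cover $\{t>0:X_t\in E^\circ\}$, which has full measure by (3.2). So the measure $dt\,\mathbb P(X_t\in dx)$ is absolutely continuous, and we let $p$ be its density. ∎

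## 4. Proof of Proposition 2.3

Functions in this section may be complex valued. We start with an inequality on the half line whose constant does not depend on the parameter $\kappa$.

**Lemma 4.1.** *Let $\beta>0$, $\kappa\ge0$ and $Hv=-xv''-\beta v'+\kappa^2xv$. For Schwartz functions $v$ on $\mathbb R_+$, with norms taken in $L^2(x^{\beta-1}dx)$,*

$$\kappa\|v\|+\kappa^2\|xv\|+\|v'\|+\|xv''\|\le c(\beta)\|Hv\|.$$

**Proof.** Let $Lv=xv''+\beta v'=x^{1-\beta}(x^\beta v')'$. All boundary terms below vanish because $\beta>0$. First,

$$\langle Hv,w\rangle=\int(v'\bar w'+\kappa^2v\bar w)\,x^\beta dx.\tag{4.1}$$

Hence $\langle Hv,v\rangle\ge-\kappa\int(|v|^2)'x^\beta dx=\kappa\beta\|v\|^2$, and so $\kappa\beta\|v\|\le\|Hv\|$. Next,

$$\operatorname{Re}\langle-Lv,xv\rangle=\int|v'|^2x^{\beta+1}dx+\tfrac12\int(|v|^2)'x^\beta dx\ge-\tfrac\beta2\|v\|^2.$$

Expanding $\|Hv\|^2$ therefore gives

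$$\|Lv\|^2+\kappa^4\|xv\|^2\le\|Hv\|^2+\beta\kappa^2\|v\|^2\le(1+\beta^{-1})\|Hv\|^2.$$

Finally,

$$\|Lv\|^2=\|xv''\|^2+\beta^2\|v'\|^2+\beta\int(|v'|^2)'x^\beta dx=\|xv''\|^2,$$

and $\beta\|v'\|\le\|Lv\|+\|xv''\|$. ∎

**Proof of (2.2).** Take the Fourier transform in the variables $x_J$, with dual variable $\xi\in\mathbb R^J$. This step is omitted if $J=\emptyset$. For $i\in I$ define $\kappa_i\ge0$, and also define $\zeta\in\mathbb C$, by

$$\gamma_i^0\kappa_i^2=\sum_{j\in J:\,i\in C_j}\gamma^0_{ij}\xi_j^2,\qquad\zeta=\lambda+\sum_{j\in J:\,0\in C_j}\gamma^0_{0j}\xi_j^2-\sqrt{-1}\sum_{j\in J}b_j^0\xi_j.$$

Then $\lambda-\mathcal A^0$ becomes $\zeta+\sum_{i\in I}\gamma_i^0H_i$. Here $H_i$ is the operator of Lemma 4.1 with parameters $(\beta_i,\kappa_i)$, and it acts on $x_i$ alone.

Fix $\xi$, let $v=\hat u(\cdot,\xi)$, and take inner products with respect to $\mu_I=\prod_Ix_i^{\beta_i-1}dx_i$. Each $H_i$ is symmetric and non-negative. For $i\ne k$, apply (4.1) in the variable $x_i$ to get

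$$\langle H_iv,H_kv\rangle=\langle x_i\partial_iv,H_k\partial_iv\rangle+\kappa_i^2\langle x_iv,H_kv\rangle\ge0.$$

Since $\operatorname{Re}\zeta>0$, it follows that

$$\Big\|\Big(\zeta+\sum_i\gamma_i^0H_i\Big)v\Big\|^2\ge|\zeta|^2\|v\|^2+\sum_i(\gamma_i^0)^2\|H_iv\|^2.\tag{4.2}$$

We check that the right side controls each term of (2.2), uniformly in $\xi$ and $\lambda\ge1$. We have $|\zeta|\ge\lambda$, and Lemma 4.1 handles $\partial_iv$ and $x_i\partial_i^2v$ for $i\in I$. Let $j\in J$. If $i\in C_j\cap I$, then $|\xi_j|\le c\kappa_i$, so Lemma 4.1 handles $\xi_jv$ and $x_i\xi_j^2v$. If $0\in C_j$, then $|\xi_j|+\xi_j^2\le c|\zeta|$. As $C_j\ne\emptyset$, every term is covered. Integrating in $\xi$ and using Plancherel's theorem proves (2.2). ∎

**Proof of density.** Suppose $f\in L^2$ is orthogonal to $(\lambda-\mathcal A^0)\mathcal D_0$. For almost every $\xi$ we have $\hat f(\cdot,\xi)\in L^2(\mu_I)$. For such $\xi$ the function

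$$G(\theta)=\int e^{-\theta\cdot x_I}\,\overline{\hat f(x_I,\xi)}\,\mu_I(dx_I),\qquad\theta\in(0,\infty)^I,$$

is smooth, and $|G(\theta)|\le c(\xi)\prod_i\theta_i^{-\beta_i/2}$ by the Cauchy–Schwarz inequality.

Use the test functions $u=e^{-\theta\cdot x_I}\phi(x_J)\in\mathcal D_0$, with $\theta$ rational and $\hat\phi\in C_c^\infty$. We have

$$H_ie^{-\theta\cdot x_I}=\big(\beta_i\theta_i+(\kappa_i^2-\theta_i^2)x_i\big)e^{-\theta\cdot x_I}.$$

So for almost every $\xi$, first for rational $\theta$ and then for all $\theta$ by continuity,

$$\sum_{i\in I}\gamma_i^0(\kappa_i^2-\theta_i^2)\,\partial_iG(\theta)=\Big(\zeta+\sum_{i\in I}b_i^0\theta_i\Big)G(\theta).\tag{4.3}$$

Solve $\dot\theta_i=\gamma_i^0(\kappa_i^2-\theta_i^2)$ from any point of $(0,\infty)^I$. The solution exists for all $t\ge0$ and satisfies $0<\theta_i(t)^{-1}\le\theta_i(0)^{-1}+\gamma_i^0t$. Hence $|G(\theta(t))|$ grows at most polynomially. But (4.3) gives $|G(\theta(t))|\ge e^{\lambda t}|G(\theta(0))|$. Therefore $G\equiv0$, and $f=0$ by uniqueness of Laplace and Fourier transforms. If $I=\emptyset$, (4.3) reads $\zeta G=0$ and the conclusion is the same. ∎

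## 5. Proof of Proposition 2.4

Let $\nu$ be as in the proposition and fix a solution. Put $p_i=\beta_i/2$ and $w(x)=\prod_{i\in I}x_i^{-p_i}$, with $w=\infty$ on $\partial E$. We first bound a negative moment.

**Lemma 5.1.** *There is an $\varepsilon_2>0$, depending only on $\mathcal A^0$, such that $S_1w<\infty$ if $\varepsilon_0\le\varepsilon_2$.*

**Proof.** We may assume $I\ne\emptyset$. Let

$$\Psi_i(r)=\int_0^1[s(1-s)]^{p_i-1}e^{-rs}\,ds,\qquad h(t,x)=\prod_{i\in I}t^{-p_i}\Psi_i\Big(\frac{x_i}{\gamma_i^0t}\Big).$$

Integrating the $s$-derivative of $[s(1-s)]^{p_i}e^{-rs}$ over $[0,1]$ gives $r\Psi_i''+(\beta_i+r)\Psi_i'+p_i\Psi_i=0$. It follows that $\partial_th=\mathcal A^0h$. For $n=0,1,2$, the quantity $|\Psi_i^{(n)}(r)|$ lies between positive multiples of $(1+r)^{-p_i-n}$. Hence

$$c^{-1}\le h(t,x)\prod_{i\in I}(t+x_i)^{p_i}\le c,\qquad\mathcal Nh(t,x)\le c\,h(t,x)\sum_{k\in I}(t+x_k)^{-1}.$$

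For $\delta>0$ let $u^\delta=\int_0^\infty e^{-t}h(t+\delta,\cdot)\,dt\in C_b^2(E)$. Then $(1-\mathcal A^0)u^\delta=h(\delta,\cdot)$ and $u^\delta\le cw$. Also

$$\mathcal Nu^\delta(x)\le c\sum_{k\in I}\ \prod_{i\in I\setminus\{k\}}(\delta+x_i)^{-p_i}\int_0^\infty(t+\delta+x_k)^{-p_k-1}dt\le c_1h(\delta,x).$$

The constants do not depend on $\delta$. If $\varepsilon_0\le\varepsilon_2:=1/(2c_1)$, then $(1-\tilde{\mathcal A})u^\delta$ is bounded and is at least $h(\delta,\cdot)/2$. By (2.3),

$$S_1h(\delta,\cdot)\le2\int u^\delta\,d\nu\le c\int w\,d\nu<\infty.$$

Let $\delta\downarrow0$ and use Fatou's lemma. ∎

**Proof of Proposition 2.4.** Take $\varepsilon_1=\varepsilon_2\wedge(4K)^{-1}$. For $0<\eta\le1$ and $e\in[0,\eta]^d$, define $T_e:E\to E$ by

$$(T_ex)_i=(1+e_i)x_i\quad(i\in I),\qquad(T_ex)_j=x_j+e_j\quad(j\in J).$$

Smooth the measure $S_\lambda$ by setting

$$S^\eta_\lambda f=\eta^{-d}\int_{[0,\eta]^d}S_\lambda(f\circ T_e)\,de.$$

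For $x\in E^\circ$, the points $T_ex$ fill a box of volume $\eta^d\prod_Ix_i$. On this box the density of $\mu$ is comparable to $\prod_Ix_i^{\beta_i-1}$. By the Cauchy–Schwarz inequality,

$$\eta^{-d}\int_{[0,\eta]^d}|f(T_ex)|\,de\le c\,\eta^{-d/2}w(x)\|f\|_2.$$

Lemma 5.1 now shows that $\|S^\eta_\lambda\|<\infty$ for $\lambda\ge1$.

We next bound this norm independently of $\eta$. Let $u\in\mathcal D_0$, $y=T_ex$ and $e_0=0$. Then

$$\begin{aligned}\tilde{\mathcal A}(u\circ T_e)(x)={}&\sum_{i\in I}(1+e_i)\big[\gamma_i(x)y_iu_{ii}(y)+b_i(x)u_i(y)\big]\\&+\sum_{j\in J}\Big[\sum_{i\in C_j}\frac{\gamma_{ij}(x)}{1+e_i}\,y_iu_{jj}(y)+b_j(x)u_j(y)\Big].\end{aligned}$$

For all small $\eta$, this differs from $\mathcal A^0u(y)$ by at most $2\varepsilon_1\mathcal Nu(y)$. A change of variables shows that $\|u\circ T_e\|_2\le\|u\|_2$. Apply (2.3) to $u\circ T_e$, average over $e$, and use (2.2):

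$$\begin{aligned}|S^\eta_\lambda((\lambda-\mathcal A^0)u)|&\le\|\rho\|_2\|u\|_2+2\varepsilon_1\|S_\lambda^\eta\|\,\|\mathcal Nu\|_2\\&\le\big(\lambda^{-1}\|\rho\|_2+\tfrac12\|S_\lambda^\eta\|\big)\|(\lambda-\mathcal A^0)u\|_2.\end{aligned}$$

Since $(\lambda-\mathcal A^0)\mathcal D_0$ is dense and $\|S^\eta_\lambda\|$ is finite, $\|S^\eta_\lambda\|\le2\|\rho\|_2/\lambda$.

For $f\in C_c(E)$ we have $S^\eta_\lambda f\to S_\lambda f$ as $\eta\to0$. Hence the measure $S_\lambda$ has a density with respect to $\mu$ whose $L^2$ norm is at most $2\|\rho\|_2/\lambda$. ∎

## 6. Proof of Proposition 2.5

We show that any two solutions from $z$ overlap by a fixed amount at arbitrarily small times. We then show that non-uniqueness would produce two solutions for which this is impossible.

Write $m_k=m_k(z)$ and $D=D(z)$, and put $Z=\{i\in I:z_i=0\}$ and $F=Z\setminus D$. Let $N=\overline{B(z,r)}\cap E$ and $\tau=\inf\{t:|X_t-z|\ge r\}$. If $g_k(z)=0$, then $C_k\subset Z$. So, for small $r$,

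$$c^{-1}\big(\min_{i\in Z}x_i\big)^{m_k}\le a_k(x)\le c\big(\max_{i\in Z}x_i\big)^{m_k},\qquad x\in N,\tag{6.1}$$

where the powers are read as $1$ if $m_k=0$.

Consider a solution from $z$ and let $i\in Z$. Then $\mathbb EX^i_{t\wedge\tau}\le ct$. Since $a_i\le cx_i$ on $N$, Itô's formula also gives $\mathbb E(X^i_{t\wedge\tau})^2\le ct^2$. By (6.1),

$$\mathbb E\langle M^k\rangle_{t\wedge\tau}\le ct^{1+m_k},\qquad k\in V.\tag{6.2}$$

Neither (6.1) nor (6.2) uses admissibility.

**Lemma 6.1.** *Suppose that for all $j\in D$ and $x,y\in N$,*

$$|b_j(x)-b_j(y)|\le c\sum_k|x_k-y_k|^{1/(1+m_k)}.\tag{6.3}$$

*Let $\mathbb P,\mathbb Q$ solve $MP(\mathcal A,\delta_z)$. There are $c_0>0$ and arbitrarily small $t>0$ at which $X_t$ has densities $p(t,\cdot)$ under $\mathbb P$ and $q(t,\cdot)$ under $\mathbb Q$, with*

$$\int p(t,x)\wedge q(t,x)\,dx\ge c_0.$$

**Proof.** *Step 1: rescaling.* By Peano's theorem there is a curve $\theta$, defined for small times, such that

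$$\theta(0)=z,\qquad\dot\theta_j=b_j(\theta)\quad(j\in D),\qquad\theta_k\equiv z_k\quad(k\notin D).$$

For $j\in D$ we have $\theta_j(t)\sim b_j(z)t$ with $b_j(z)>0$, so $\theta$ stays in $N$ for a positive time. For small $\varepsilon$ and $0\le t\le3$, set

$$Y^k_t=\varepsilon^{-(1+m_k)/2}\big(X^k_{\varepsilon t}-\theta_k(\varepsilon t)\big).$$

Constants below do not depend on $\varepsilon$. We have $dY^k=\sqrt{2\hat a_k}\,d\hat B^k+\hat b_k\,dt$, where $\hat B$ is a Brownian motion and

$$\hat a_k=\varepsilon^{-m_k}a_k(X_{\varepsilon t}),\qquad\hat b_k=\varepsilon^{(1-m_k)/2}\big(b_k(X_{\varepsilon t})-\dot\theta_k(\varepsilon t)\big).$$

Suppose $X_{\varepsilon t}\in N$. If $k\notin D$, then $\hat b_k$ is bounded. If $k\in D$, then (6.3) gives $|\hat b_k|\le c\sum_l|Y^l_t|^{1/(1+m_l)}$. Thus

$$|\hat b|\le c(1+|Y_t|)\quad\text{whenever }X_{\varepsilon t}\in N.\tag{6.4}$$

*Step 2: the position at time one.* By (6.2), (6.4) and Gronwall's lemma, $\mathbb E|Y_{1\wedge(\tau/\varepsilon)}|\le c$. Since $\mathbb P(\tau\le\varepsilon)\to0$, the laws of $Y_1$ are tight as $\varepsilon\to0$.

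We also need to keep $Y_1^i$ away from zero for $i\in F$. Fix such an $i$ and $\lambda>0$. Put $\gamma=g_i(z)>0$, $b=b_i(z)>0$, and

$$v(t,y)=(1+\gamma\lambda(1-t))^{-b/\gamma}\exp\Big(\frac{-\lambda y}{1+\gamma\lambda(1-t)}\Big).$$

On $[0,1]\times\mathbb R_+$ we have $v_t+\gamma yv_{yy}+bv_y=0$, and $v_y$ and $yv_{yy}$ are bounded. Moreover $\hat a_i=g_i(X_{\varepsilon t})Y^i_t$ and $\hat b_i=b_i(X_{\varepsilon t})$. Apply Itô's formula to $v(t,Y^i_t)$ up to time $1\wedge(\tau/\varepsilon)$. Continuity of the coefficients and dominated convergence give $\mathbb Ee^{-\lambda Y_1^i}\to v(0,0)$. Therefore

$$\limsup_{\varepsilon\to0}\mathbb P(Y^i_1\le1/\lambda)\le e\,(1+\gamma\lambda)^{-b/\gamma},$$

and the right side tends to $0$ as $\lambda\to\infty$.

Let $\Theta(y)$ be the vector obtained from $y$ by replacing $y_i$ with $\log y_i$ for each $i\in F$. We have shown that there is an $R$ such that, for all small $\varepsilon$, the event $A=\{|\Theta(Y_1)|<R\}$ has probability at least $1/2$ under both $\mathbb P$ and $\mathbb Q$.

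*Step 3: overlap.* On $A$, let $W_t=\Theta(Y_{1+t})/(2R)$ for $0\le t\le2$, up to its exit from $B(0,1)$. If $\varepsilon$ is small and $|W_t|\le1$, then

$$X_{\varepsilon(1+t)}\in N,\qquad c^{-1}\varepsilon\le X^i_{\varepsilon(1+t)}\le c\varepsilon\quad(i\in Z).$$

For $i\in F$ the two-sided bound holds because $\log Y^i$ is bounded. For $i\in D$ it holds because $X^i_{\varepsilon(1+t)}=\theta_i(\varepsilon(1+t))+O(\varepsilon^{3/2})$. By (6.1), (6.4) and Itô's formula, $W$ satisfies the hypotheses of Theorem 3.1(b) conditionally on $A$, with $L$ independent of $\varepsilon$.

Let $\Phi:(1,2)\times B(0,1)\to(2\varepsilon,3\varepsilon)\times N$ be the deterministic map that undoes these changes of variables. Thus $\Phi(t,W_t)=(\varepsilon(1+t),X_{\varepsilon(1+t)})$, and $\Phi$ is the same for both solutions. Take $p,q$ from Lemma 2.1(c). One of the sets $\Phi^{-1}\{p\le q\}$ and $\Phi^{-1}\{q\le p\}$ has at least half the measure of $(1,2)\times B(0,1)$. By symmetry, suppose it is the first. Theorem 3.1(b) gives

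$$\int_{2\varepsilon}^{3\varepsilon}\!\!\int p\wedge q\,dx\,dt\ge\mathbb E_{\mathbb P}\int_{2\varepsilon}^{3\varepsilon}1_{\{p\le q\}}(t,X_t)\,dt\ge\tfrac12c(d,L)\,\varepsilon.$$

So the conclusion holds, with $c_0=c(d,L)/4$, for a set of $t\in(2\varepsilon,3\varepsilon)$ of positive measure. ∎

**Proof of Proposition 2.5.** We first arrange that (6.3) holds. If $D\ne\emptyset$, choose $l\in D$ and a continuous function $\phi$, bounded above and away from zero, that equals $1/b_l$ near $z$. Then $\phi\mathcal A$ is a network operator with the same numbers $m_k$. For each $\nu$, a random time change gives a bijection between the solutions of $MP(\mathcal A,\nu)$ and those of $MP(\phi\mathcal A,\nu)$ [SV, Section 6.5]. By (1.3), the drift of $\phi\mathcal A$ satisfies (6.3) for small $r$. We replace $\mathcal A$ by $\phi\mathcal A$.

Take a solution whose initial law has a strictly positive density, and let $(\mathbb P^x)$ be a regular conditional distribution given $X_0=x$. If $\nu$ is absolutely continuous, then $\int\mathbb P^x\nu(dx)$ solves $MP(\mathcal A,\nu)$, and by hypothesis it is the only solution.

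Now let $\mathbb P$ be any solution and $t$ a time at which $X_t$ has a density. Conditionally on an event $A\in\mathcal F_t$ of positive probability, $X_{t+\cdot}$ is a solution with an absolutely continuous initial law. Hence, for every measurable set $\Gamma$ of paths,

$$\mathbb P(A\cap\{X_{t+\cdot}\in\Gamma\})=\mathbb E\big(1_A\,\mathbb P^{X_t}(\Gamma)\big),\qquad A\in\mathcal F_t.\tag{6.5}$$

Suppose $\mathbb P_1\ne\mathbb P_2$ both solve $MP(\mathcal A,\delta_z)$. Let $\bar{\mathbb P}=(\mathbb P_1+\mathbb P_2)/2$ and $h=d\mathbb P_1/d\bar{\mathbb P}\in[0,2]$. Let $t$ be a time at which $X_t$ has a density under $\bar{\mathbb P}$. By (6.5), $\mathbb P_1$ and $\bar{\mathbb P}$ have the same conditional law given $\mathcal F_t$. So $h$ agrees $\bar{\mathbb P}$-a.s. with an $\mathcal F_t$-measurable function. There are arbitrarily small such times and the filtration is right continuous. We may therefore take $h$ to be $\mathcal F_0$-measurable.

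Since $h$ has mean one and is not a.s. constant, the measures $(h-1)^+\bar{\mathbb P}$ and $(h-1)^-\bar{\mathbb P}$ are non-zero. Normalize them to probabilities $\mathbb P$ and $\mathbb Q$. These are mutually singular. Both solve $MP(\mathcal A,\delta_z)$, because their densities with respect to $\bar{\mathbb P}$ are bounded and $\mathcal F_0$-measurable.

Apply Lemma 6.1 and (6.5) to this pair. For arbitrarily small $t$,

$$|\mathbb P(A)-\mathbb Q(A)|\le1-c_0\qquad\text{for all }A\in\sigma(X_s:s\ge t).$$

The union of these $\sigma$-fields over $t>0$ is an algebra. By continuity of paths, it generates the full $\sigma$-field. Approximating with respect to $\mathbb P+\mathbb Q$, we obtain the same inequality for every measurable $A$. This contradicts mutual singularity. ∎

## 7. Proof of Theorem 1.5

We return to $\mathbb R^d_+$ and keep the notation $Z,F,D,m_k,\tau$ of Section 6. Write $H\preceq t^q$ if, almost surely, $|H_t|=O(t^{q-\varepsilon})$ as $t\downarrow0$ for every $\varepsilon>0$.

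If $M$ is a continuous local martingale with $M_0=0$ and $q>0$, then

$$\langle M\rangle\preceq t^{2q}\quad\text{implies}\quad M\preceq t^q,\tag{7.1}$$

because $M$ is a time-changed Brownian motion. For any solution from $z$, (6.2) and the Borel–Cantelli lemma along $t=2^{-n}$ give $\langle M^j\rangle\preceq t^{1+m_j}$. Consequently

$$M^j\preceq t^{(1+m_j)/2}\ \ (j\in V),\qquad X^i\preceq t\ \ (i\in Z),\qquad X^j_t\sim b_j(z)t\ \ (j\in D).\tag{7.2}$$

Let $\ell(x)=(x_1\wedge\frac12)^{3/2}$, and let $\sigma(x)$ be the point of $[-\ell(x),\ell(x)]$ nearest to $x_2-x_1$. Then $\sigma$ is Lipschitz and $|\sigma|\le2^{-3/2}$. Write $[s]^a=\operatorname{sgn}(s)|s|^a$.

In each example the coefficients of $\mathcal A$ will involve $\sigma$. Let $\mathcal A^\pm$ be the operators obtained by replacing $\sigma$ with $\pm\ell$. All three operators will satisfy Hypothesis 1.1, and $\mathcal A^\pm=\mathcal A$ on the closed set

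$$G^\pm=\{x:\pm(x_2-x_1)\ge\ell(x)\}.$$

It suffices to prove that under a solution of $MP(\mathcal A^\pm,\delta_z)$,

$$\pm t^{-3/2}(X^2_t-X^1_t)\to\infty\quad\text{a.s. as }t\downarrow0.\tag{7.3}$$

Indeed, $X^1_t\sim t$ by (7.2), so (7.3) makes $T=1\wedge\inf\{t:X_t\notin G^\pm\}$ positive a.s. Then $X_T\in S$ by Lemma 2.1(b). Continue the process after $T$ with the solution of $MP(\mathcal A,\delta_{X_T})$, which depends measurably on $X_T$ by well-posedness on $S$. This gives two solutions of $MP(\mathcal A,\delta_z)$, and (7.3) shows that they are mutually singular.

**The case $k\in D$.** Here $\alpha<1/3$. Take any $\gamma_{ij}$, let $b_j\equiv1$ for $j\ne2$, and let

$$b_2=1+[\sigma]^\alpha.\tag{7.4}$$

This function is positive, bounded and Hölder of order $\alpha$. For $\mathcal A^\pm$,

$$X^2_t-X^1_t=\pm\int_0^t\ell(X_s)^\alpha ds+M^2_t-M^1_t.$$

The integral is asymptotic to a positive multiple of $t^{1+3\alpha/2}$, and $M^2-M^1\preceq t^{3/2}$. Since $1+3\alpha/2<3/2$, (7.3) follows.

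**The case $k\notin D$.** Put $m=m_k\in\{0,1\}$ and $\kappa=(1+m)/2$, so that $\kappa\alpha<1/2$. Choose $\eta>0$ so small that $p=\alpha(1+\eta)$ satisfies $\kappa(p+\eta)<1/2$. Let $\delta=\eta/4$, and define

$$e_1=1+\kappa(p+\eta),\qquad e_2=1+\delta+\kappa(p+\delta).$$

Since $\kappa\ge1/2$, we have $e_2<e_1<3/2$.

For $a>0$ and $u\in\mathbb R$, let $\varphi_a(u)=v^a\sin(v^{-\eta})$, where $v=|u|\wedge\frac12$ and $\varphi_a(0)=0$. Choose $\gamma_*>0$ such that $\gamma_*\sum_{i\in C_j}z_i<1/2$ for every $j$. Define

$$b_2(x)=1+\varphi_p(x_k-z_k),\qquad\gamma_{ik}(x)=\frac{\gamma_*}{1+[\sigma(x)]^{2\delta/3}\varphi_\delta(x_k-z_k)}\quad(i\in C_k).\tag{7.5}$$

Set all other $b_j$ equal to $1$ and all other $\gamma_{ij}$ equal to $\gamma_*$. Hypothesis 1.1 holds.

To see that $b_2$ is Hölder of order $\alpha$, let $0\le u'<u\le1/2$. If $u'\ge u/2$, then

$$|\varphi_p(u)-\varphi_p(u')|\le c\min\big(u^p,\,u^{p-1-\eta}(u-u')\big)\le c(u-u')^\alpha.$$

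Otherwise the difference is at most $2u^p\le c(u-u')^\alpha$.

Fix a solution of $MP(\mathcal A^\pm,\delta_z)$. We work up to time $\tau$, with $r$ so small that the truncations at $1/2$ play no role and $g_j\le1/2<b_j$ on $N$ for all $j$. By Lemma 2.1(b), every coordinate is positive on $(0,\tau]$.

We claim that

$$1/X^i\preceq t^{-1},\qquad i\in Z.\tag{7.6}$$

For $i\in D$ this follows from (7.2). For $i\in F$, use the clock $\int_0^tg_i(X_s)\,ds$, which is comparable to $t$. In this clock $2X^i$ satisfies the squared Bessel equation with an adapted drift $2/g_i\ge4$. By the comparison theorem [IW, Theorem VI.1.1], it dominates a squared Bessel process $R$ of dimension four started at $0$. The hitting probability of a ball for Brownian motion in $\mathbb R^4$ gives $\mathbb P(\inf_{s\ge t}R_s\le t^{1+\varepsilon})\le ct^\varepsilon$. The Borel–Cantelli lemma now yields (7.6).

Set $U=X^k-z_k$, $\Lambda(x)=\gamma_*x_k\sum_{i\in C_k}x_i$, and $\Lambda_t=\Lambda(X_t)$. The function $\Lambda$ is comparable to $a_k$. So (6.1), (7.2) and (7.6) give

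$$U\preceq t^\kappa,\qquad\langle U\rangle\preceq t^{2\kappa},\qquad1/\Lambda\preceq t^{-m}.\tag{7.7}$$

By (7.5),

$$dt=\big(1\pm(X^1_t)^\delta\varphi_\delta(U_t)\big)\frac{d\langle U\rangle_t}{2\Lambda_t}.$$

Let $\psi=\varphi_p\varphi_\delta\ge0$. Multiplying the last identity by $\varphi_p(U_t)$ and integrating, we find that

$$X^2_t-X^1_t=A_1(t)\pm A_2(t)+M^2_t-M^1_t,\tag{7.8}$$

where

$$A_1(t)=\int_0^t\varphi_p(U_s)\frac{d\langle U\rangle_s}{2\Lambda_s},\qquad A_2(t)=\int_0^t(X^1_s)^\delta\psi(U_s)\frac{d\langle U\rangle_s}{2\Lambda_s}.$$

The first integrand oscillates in sign and the second does not. Both terms are estimated with the following lemma.

**Lemma 7.1.** *Let $f$ be Borel and locally integrable, and let $q>-1$. If $|\int_0^uf|\le c|u|^{1+q}$ for small $|u|$, then*

$$\int_0^tf(U_s)\,d\langle U\rangle_s\preceq t^{\kappa(2+q)}.$$

**Proof.** Let $H''=f$ with $H(0)=H'(0)=0$. Since $b_k\equiv1$, the Itô–Tanaka and occupation formulas give

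$$\tfrac12\int_0^tf(U_s)\,d\langle U\rangle_s=H(U_t)-\int_0^tH'(U_s)\,dM^k_s-\int_0^tH'(U_s)\,ds.$$

By (7.7) and (7.1), the first two terms on the right are $\preceq t^{\kappa(2+q)}$. The last is $\preceq t^{1+\kappa(1+q)}$, and $\kappa\le1$. ∎

**Lemma 7.2.** *We have $A_1\preceq t^{e_1}$ and $1/A_2\preceq t^{-e_2}$.*

**Proof.** Integration by parts shows that $|\int_0^u\varphi_p|\le c|u|^{1+p+\eta}$ for $|u|\le1/2$. By Lemma 7.1,

$$K_t:=\int_0^t\varphi_p(U_s)\,d\langle U\rangle_s\preceq t^{m+e_1}.$$

On $(0,\tau]$, the Itô process $1/\Lambda$ has drift $\preceq t^{-m-1}$ and quadratic variation rate $\preceq t^{-2m-1}$. If $m=0$ this is clear, as both are bounded. Suppose $m=1$. The polynomial $\Lambda(x)$ then vanishes on $\{x_i=0\text{ for all }i\in Z\}$, and so does $\partial_j\Lambda$ for $j\notin Z$. Hence

$$\sum_ja_j(\partial_j\Lambda)^2\le c\max_{i\in Z}x_i\quad\text{on }N.$$

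Thus $\Lambda_t$ has bounded drift and quadratic variation rate $\preceq t$. The stated bounds follow from (7.7) and $d(1/\Lambda)=-\Lambda^{-2}d\Lambda+\Lambda^{-3}d\langle\Lambda\rangle$.

The process $K$ has finite variation. Integrate by parts on $[s,t]$ and let $s\downarrow0$, which the preceding bounds permit. We get

$$2A_1(t)=K_t/\Lambda_t-\int_0^tK_s\,d(1/\Lambda_s).$$

The first term and the drift part of the integral are $\preceq t^{e_1}$. The martingale part has quadratic variation $\preceq t^{2e_1}$. By (7.1), $A_1\preceq t^{e_1}$.

For $A_2$, put $q=-(p+\delta)/4>-1$. The function $|\sin s|^{-1/2}$ is periodic and locally integrable. The substitution $s=v^{-\eta}$ therefore shows that, for $0<u\le1/2$,

$$\int_0^u\psi(v)^{-1/4}dv=\int_0^uv^q|\sin(v^{-\eta})|^{-1/2}dv\le cu^{1+q}.$$

Apply Lemma 7.1 to $\psi^{-1/4}1_{[-1/2,1/2]}$. Since $ds\le d\langle U\rangle_s/\Lambda_s$, (7.7) gives

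$$\frac2t\int_{t/2}^t\psi(U_s)^{-1/4}ds\preceq t^{-1-m+\kappa(2+q)}=t^{\kappa q}.$$

By Jensen's inequality,

$$\Big(\frac2t\int_{t/2}^t\psi(U_s)\,ds\Big)^{-1}\le\Big(\frac2t\int_{t/2}^t\psi(U_s)^{-1/4}ds\Big)^4\preceq t^{-\kappa(p+\delta)}.$$

For small $t$ we have $A_2(t)\ge c\,t^\delta\int_{t/2}^t\psi(U_s)\,ds$, because $X^1_s\sim s$. Hence $1/A_2\preceq t^{-e_2}$. ∎

Since $e_2<e_1<3/2$ and $M^2-M^1\preceq t^{3/2}$, the term $A_2$ dominates in (7.8). This proves (7.3), and with it Theorem 1.5. ∎

Corollary 1.6 follows from Theorem 1.4 and from Theorem 1.5, applied with a $k$ that minimizes $m_k(z)$.

## 8. A remark on the two-dimensional case

When $d=2$, the only starting point omitted in [BP] is the corner $(0,0)$, and it is omitted for two kinds of graph.

If one type catalyzes the other but not conversely, then $|D(0)|=1$. By Theorem 1.4(a), the martingale problem is well posed on the whole closed quadrant under Hypothesis 1.1 alone.

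If the two types catalyze each other, then $D(0)=\{1,2\}$. Uniqueness from the corner holds whenever $b_2/b_1$ is Hölder of order $1/3$ near it. For each $\alpha<1/3$ it fails for the system

$$dX^1_t=dt+\sqrt{2X^1_tX^2_t}\,dB^1_t,\qquad dX^2_t=\big(1+[\sigma(X_t)]^\alpha\big)dt+\sqrt{2X^1_tX^2_t}\,dB^2_t,$$

where $\sigma$ is the Lipschitz function of Section 7.

The equations of [DGHSS] have continuous branching rates and drift $b_i(x)=c(\theta_i-x_i)$. The case left open in their Theorem 2.2 is that of $\theta_1,\theta_2>0$, at least one catalyzed type, and starting point $(0,0)$. The drift is Lipschitz, so Theorem 1.4(b) applies, and their theorem holds without the exception.
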